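\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\e{{\mathrm{e}}}
\def\dif{{\mathord{{\rm d}}}}
\def\eps{\varepsilon}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Gradient perturbations in rough sets]{Sharp heat kernel estimates for
fractional Laplacians perturbed by gradient in rough sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<\alpha<2$. We prove that in every bounded open set the Dirichlet heat
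kernels of $\Delta^{\alpha/2}+b(t,x)\cdot\nabla$ and $\Delta^{\alpha/2}$ are
comparable, provided the Kato modulus of $b$ satisfies a Dini condition. This
condition is sharp on the logarithmic scale. For the spectral fractional
Laplacian the geometry matters: bounded drifts give comparable heat kernels in
all bounded $C^{0,\gamma}$ domains when $\gamma>2-\alpha$, and this fails when
$\gamma<2-\alpha$. In Lipschitz and John domains all subcritical $L^q_tL^p_x$
drifts are allowed. The proofs replace the 3-P inequality for the killed process
by an entropy inequality for its bridges.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq2$ and $\alpha\in(1,2)$. Consider a Brownian motion $W$ in $\mR^d$
generated by $\Delta$. Running it with the clock of an independent
$\alpha/2$-stable subordinator produces the isotropic stable process $X$, whose
generator is $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$. Its density satisfies
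(see \cite{BJ1})
\begin{equation}\label{free}
p(t,x,y)\asymp\frac{t}{(|x-y|+t^{1/\alpha})^{d+\alpha}},\qquad
|\nabla_xp(t,x,y)|\leq\frac{C\,p(t,x,y)}{|x-y|+t^{1/\alpha}}.
\end{equation}
Bogdan and Jakubowski \cite{BJ1} showed that adding a Kato class drift
$b\cdot\nabla$ changes this density by at most a constant factor on bounded time
intervals. Time-dependent drifts were treated by Jakubowski and Szczypkowski
\cite{JS}.

An open set $D$ carries two versions of $X$. Killing $X$ when it leaves $D$ gives
the Dirichlet fractional Laplacian $\Delta^{\alpha/2}|_D$, with heat kernel
$p^D(t,x,y)$. Killing $W$ and subordinating afterwards gives the spectral
fractional Laplacian $-(-\Delta|_D)^{\alpha/2}$, with heat kernel $r^D(t,x,y)$.
For $C^{1,1}$ sets, two-sided estimates of these kernels are due to Chen, Kim and
Song \cite{CKS1} and to Song \cite{So}, respectively. See \cite{BGR,CKSV2} for
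less regular sets.

The basic question about gradient perturbations is whether the drift preserves
these kernels up to constants, including their decay at the boundary. For the
Dirichlet fractional Laplacian in $C^{1,1}$ sets the answer is yes. This was
proved for Green functions by Bogdan and Jakubowski \cite{BJ2}, and for heat
kernels by Chen, Kim and Song \cite{CKS2}; see also \cite{KS,CSXX}. Song, Xie and
Xie \cite{SXX} obtained the corresponding theorem for the spectral fractional
Laplacian in bounded $C^{1,1}$ domains. These proofs use the explicit form of the
unperturbed kernel to verify a 3-G or 3-P inequality. In $\kappa$-fat sets,
\cite{CKSV1} factorizes the heat kernels of many non-symmetric processes in terms
of their own survival probabilities, which leaves the effect of a drift on those
probabilities undetermined. To our knowledge, neither heat kernel comparison is
available in the literature for general Lipschitz domains.

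This paper determines how much boundary regularity the comparison needs. For
$p^D$ it needs none. For $r^D$ there is a critical H\"older exponent.

Drifts are Borel functions $b:(0,\infty)\times D\to\mR^d$, extended by zero to
$\mR\times\mR^d$.

\begin{definition}
The Kato modulus of $b$ is
$$
K_b(\delta):=\sup_{t\in\mR,\,x\in\mR^d}\int_0^\delta\!\!\int_D
\frac{s\,\big(|b(t+s,y)|+|b(t-s,y)|\big)}{(|x-y|+s^{1/\alpha})^{d+\alpha+1}}
\,\dif y\,\dif s .
$$
We call $b$ a Dini--Kato drift if $\int_0^1K_b(\delta)\,\dif\delta/\delta<\infty$.
\end{definition}

\begin{remark}
The usual Kato condition is $K_b(0+)=0$. By H\"older's inequality, $K_b(\delta)$
is bounded by a multiple of a positive power of $\delta$ whenever
$b\in L^q(\mR;L^p(D))$ and $d/p+\alpha/q<\alpha-1$. Thus all these drifts are
Dini--Kato.
\end{remark}

Let $k$ stand for either $p^D$ or $r^D$. As in \cite{BJ1,SXX}, the perturbed
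kernel is defined through Duhamel's equation: for $0\leq s<t$ and $x,y\in D$,
\begin{equation}\label{Du}
k^b(s,x;t,y)=k(t-s,x,y)+\int_s^t\!\!\int_D
k^b(s,x;r,z)\,b(r,z)\cdot\nabla_zk(t-r,z,y)\,\dif z\,\dif r .
\end{equation}
A solution is a Borel function for which the integral converges absolutely and
\eqref{Du} holds. Our first theorem concerns $k=p^D$.

\begin{theorem}\label{A}
Let $D\subset\mR^d$ be any non-empty bounded open set and let $b$ be a Dini--Kato
drift. Then \eqref{Du} with $k=p^D$ has exactly one solution $p^{D,b}$ satisfying
(i) below, and this solution also satisfies (ii)--(v).
\begin{enumerate}[(i)]
\item (Two-sided estimates) For each $T>0$ there is $C_1\geq1$ such that, for
$0<t-s\leq T$ and $x,y\in D$,
$$
C_1^{-1}p^D(t-s,x,y)\leq p^{D,b}(s,x;t,y)\leq C_1\,p^D(t-s,x,y).
$$
\item (Small time) There are $C_2,\delta_0>0$ such that, for $0<t-s\leq\delta_0$,
$$
\sup_{x,y\in D}\left|\frac{p^{D,b}(s,x;t,y)}{p^D(t-s,x,y)}-1\right|
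\leq C_2\int_0^{\sqrt{t-s}}K_b(\delta)\frac{\dif\delta}{\delta}.
$$
\item (C-K equation) $p^{D,b}$ satisfies the Chapman--Kolmogorov equation.
\item (Killed process) Let $X^b$ be the process in $\mR^d$ generated by
$\Delta^{\alpha/2}+b\cdot\nabla$, with the density constructed in \cite{BJ1,JS}.
Then $p^{D,b}$ is the transition density of $X^b$ killed on leaving $D$.
\item (Green function) If $b$ does not depend on $t>0$, the Green functions of
$X^b$ and $X$ in $D$ are comparable on $D\times D$.
\end{enumerate}
The constants $C_1,C_2,\delta_0$ depend on $D$ only through its diameter and its
inradius.
\end{theorem}

Write $\rho(x):={\rm dist}(x,D^c)$. A bounded domain $D$ is $C^{0,\gamma}$,
$0<\gamma\leq1$, if there are $r_0,\Lambda>0$ such that each $Q\in\partial D$
admits orthonormal coordinates $y=(\tilde y,y_d)$ in which
$$
D\cap B(Q,r_0)=\{y_d>g(\tilde y)\}\cap B(Q,r_0),\qquad
|g(\tilde y)-g(\tilde z)|\leq\Lambda|\tilde y-\tilde z|^\gamma .
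$$
It is a John domain if there are $x_0\in D$ and $c>0$ such that every $x\in D$
is joined to $x_0$ by a curve $\Gamma$, parametrized by arc length from $x$, with
$\rho(\Gamma(s))\geq cs$. Lipschitz domains, the slit disc and the von Koch
snowflake are John domains.

\begin{theorem}\label{B}
Let $D$ be a bounded $C^{0,\gamma}$ domain, or a bounded John domain, in which
case we put $\gamma=1$. Let $b\in L^q(\mR;L^p(D))$, where $1\leq p,q\leq\infty$
and
\begin{equation}\label{pq}
\frac{1+d/p}{\alpha+\gamma-1}+\frac1q<1 .
\end{equation}
Then \eqref{Du} with $k=r^D$ has exactly one solution $r^{D,b}$ such that, for
each $T>0$,
$$
r^{D,b}(s,x;t,y)\asymp r^D(t-s,x,y),\qquad 0<t-s\leq T,\quad x,y\in D.
$$
It satisfies the Chapman--Kolmogorov equation. Moreover, for some $\eta>0$, the
ratio of the two sides is $1+O((t-s)^\eta)$ as $t-s\to0$, uniformly in $x,y$.
\end{theorem}

For $\gamma=1$, \eqref{pq} is the range of exponents obtained in \cite{SXX} for
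$C^{1,1}$ domains. For bounded drifts it reads $\gamma>2-\alpha$. The next result
shows that this exponent cannot be lowered, and that the Kato condition alone is
not enough in Theorem \ref{A}. We say that \emph{comparability fails} if there is
no $\delta>0$ for which \eqref{Du} has a solution comparable to $k$ on
$\{0<t-s\leq\delta\}$.

\begin{theorem}\label{C}
(i) For each $\theta\in(0,1)$ there are a bounded open set $D$ and a drift with
$K_b(\delta)=O(|\log\delta|^{-\theta})$ as $\delta\to0$ for which comparability
fails for $p^D$.

(ii) Let $0<\gamma<1$ and $1\leq q\leq\infty$ satisfy
$\frac1{\alpha+\gamma-1}+\frac1q>1$. There are a bounded $C^{0,\gamma}$ domain $D$
and $b\in L^q(\mR;L^\infty(D))$ for which comparability fails for $r^D$. In
particular, it fails for some bounded drift if $\gamma<2-\alpha$.
\end{theorem}

We do not treat equality in \eqref{pq}, its sharpness for $p<\infty$, unbounded
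sets, or pointwise gradient estimates for $k^b$.

Here is the idea of the proofs. The perturbation series is the one of
\cite{BJ1,SXX}, and the problem is to bound its first term without knowing the
size of $k$. Put $u_s=k(s,x,\cdot)$ and $v_s=k(t-s,\cdot,y)$. The function
$$
s\longmapsto\int_Du_sv_s\log(v_s/u_s)\,\dif z
$$
is non-decreasing. The unknown boundary decay cancels in $v_s/u_s$, and the
remaining errors enter only through their logarithms. Very rough bounds on $k$
therefore control the growth of this function. Its derivative, in turn, controls
$\partial_tk$ and the gradient terms. Entropy identities of this kind are familiar
from the Schr\"odinger bridge problem \cite{Le}, and bounding derivatives of a
positive solution by a logarithm is in the spirit of Hamilton \cite{Ha}. The rough
bounds are quantitative forms of intrinsic ultracontractivity \cite{DS}. That
property is due to Kulczycki \cite{Ku} for $p^D$. For Brownian motion in John and
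H\"older domains, see Ba\~nuelos \cite{Ba} and Bass and Burdzy \cite{BB}.

Section 2 contains the estimates for the unperturbed kernels. Theorems \ref{A} and
\ref{B} are proved in Section 3, and Theorem \ref{C} in Section 4.

We use the following conventions. The letters $c,C$ denote positive constants
whose values may change, $f\preceq g$ means $f\leq Cg$, and $f\asymp g$ means
$f\preceq g\preceq f$. The inner product of $L^2(D)$ is $\<\cdot,\cdot\>$, and
functions on $D$ vanish outside $D$. The exit time from $U$ of the process under
discussion is $\tau_U$.

\section{Estimates for $p^D(t,x,y)$ and $r^D(t,x,y)$}

From now on $D$ is bounded and open, and it is connected when $k=r^D$. Let $Q_t$
be the semigroup with kernel $k$ and $\cA$ its self-adjoint generator in $L^2(D)$.
Let $P_t$ be the semigroup of $X$ in $\mR^d$, and $S_t$ that of $W$ killed outside
$D$. For $k=p^D$ we have Hunt's formula
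\begin{equation}\label{Hunt}
p^D(t,z,y)=p(t,z,y)-\mE_y\big[p(t-\tau_D,z,X_{\tau_D});\,\tau_D<t\big],
\qquad z,y\in D.
\end{equation}
For $k=r^D$ we have
\begin{equation}\label{sub}
Q_t=\int_0^\infty S_\sigma\,\mu(t,\sigma)\,\dif\sigma,\qquad
\cA f=c_\alpha\int_0^\infty(S_\sigma f-f)\,\frac{\dif\sigma}{\sigma^{1+\alpha/2}}
\quad(f\in{\rm Dom}(\Delta|_D)),
\end{equation}
where the density $\mu$ of the subordinator satisfies
\begin{equation}\label{mu}
\mu(t,\sigma)\preceq t^{-2/\alpha}\wedge t\sigma^{-1-\alpha/2},\qquad
\mu(t,\sigma)\succeq t\sigma^{-1-\alpha/2}\ \text{ if }\sigma\geq t^{2/\alpha}.
\end{equation}
In both cases $k$ is symmetric, positive and continuous, and $k\leq p$. It is
$C^1$ in each space variable, and $\nabla_zk(t,z,y)$ is bounded for $y\in D$ and
$(t,z)$ in compact subsets of $(0,\infty)\times D$. The last two facts follow from
\eqref{Hunt} for $p^D$ and from the eigenfunction expansion for $r^D$. Hence
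\begin{equation}\label{gCK}
\nabla_zk(t+s,z,y)=\int_D\nabla_zk(t,z,w)\,k(s,w,y)\,\dif w .
\end{equation}

\subsection{Rough two-sided bounds}
The only information about the geometry that we need is a bound
\begin{equation}\label{IU}
\left|\log\frac{k(t,x,y)}{\phi(x)\phi(y)}\right|\leq L(t),
\qquad 0<t\leq1,\quad x,y\in D,
\end{equation}
where $\phi>0$, and $L\geq1$ is non-increasing with $L(t/2)\leq2L(t)$.

\begin{lemma}\label{IUp}
For $k=p^D$, \eqref{IU} holds with $\phi(x)=\mE_x[\tau_D\wedge1]$ and
$L(t)=C\log(\e/t)$. Here $C$ depends only on $d,\alpha$ and the diameter and
inradius of $D$.
\end{lemma}

\begin{proof}
Put $s=t/3$. Since $Q_t=Q_s^3$, Chebyshev's inequality gives
$$
p^D(t,x,y)\preceq s^{-d/\alpha}\,\mP_x(\tau_D>s)\,\mP_y(\tau_D>s)
\preceq t^{-2-d/\alpha}\phi(x)\phi(y).
$$
Take $B(x_0,3r)\subset D$ and a non-zero $f\in C_c^\infty(B(x_0,2r))$ with
$0\leq f\leq1$. The continuous function $\Delta^{\alpha/2}f$ is strictly positive
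on $\{f=0\}$. By compactness there are $M,c>0$ such that
$\Delta^{\alpha/2}f+Mf\geq c$ on $B(x_0,{\rm diam}\,D)$. By Dynkin's formula,
$$
\e^{Ms}Q_sf(x)=f(x)+\int_0^s\e^{Ma}Q_a(\Delta^{\alpha/2}f+Mf)(x)\,\dif a
\geq c\,\mE_x[\tau_D\wedge s]\geq cs\,\phi(x).
$$
For $z,z'\in B(x_0,2r)$, the estimate of \cite{CKS1} in a ball gives
$p^D(s,z,z')\geq p^{B(x_0,3r)}(s,z,z')\succeq s$. Therefore
$p^D(t,x,y)\succeq s\,Q_sf(x)\,Q_sf(y)\succeq t^3\phi(x)\phi(y)$.
\end{proof}

For $k=r^D$, let $\lambda_1<\lambda_2\leq\cdots$ and $\phi_1,\phi_2,\dots$ be the
eigenvalues and orthonormal eigenfunctions of $-\Delta|_D$, and let
$\phi:=\phi_1>0$. The use of the vertical direction in the next proof is in the
spirit of \cite{BBB}.

\begin{lemma}\label{form}
Let $0<\beta<1$. If $D$ is a John domain or a $C^{0,1-\beta}$ domain, then
\begin{equation}\label{G}
\int_Df^2\log(1/\phi)\,\dif x\preceq\|\nabla f\|_2^\beta
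\qquad\text{for all }f\in H_0^1(D)\text{ with }\|f\|_2=1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\log(1/\phi)$. This function is bounded below, so by Fatou's lemma we
may take $f\in C_c^\infty(D)$. The function $\phi(x)\cosh(\sqrt{\lambda_1}x_{d+1})$
is positive and harmonic in $D\times\mR$. Hence
\begin{equation}\label{psi}
|\nabla\psi|\preceq1/\rho .
\end{equation}

Suppose that $D$ is a John domain. The distance to $x_0$ in the metric
$|\dif x|/\rho(x)$ is then at most $C+C|\log\rho|$. By the theorem of Smith and
Stegenga \cite{SS}, a small multiple of this distance is exponentially integrable
on $D$. Thus $\psi\in L^{d/\beta}(D)$ by \eqref{psi}, and \eqref{G} follows from
the H\"older and Gagliardo--Nirenberg inequalities.

Now let $D$ be $C^{0,\gamma}$ with $\gamma=1-\beta$. For large $N$ put
$H=N^{-\gamma/\beta}$ and $T=H^2/N$. Let $\rho(x)<r_0/8$, let $Q$ be a nearest
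boundary point, and let $e_d$ be the vertical unit vector of the chart at $Q$. If
$z\in D\cap B(Q,r_0/4)$ and $0<h\leq r_0/4$, the graph condition gives
$z+he_d\in D$ and $\rho(z+he_d)\succeq h^{1/\gamma}$. Integrating \eqref{psi} from
$h=H$ to $h=r_0/4$, we get
$$
\psi(z+He_d)\preceq H^{1-1/\gamma}=N .
$$
Consider the event $E=\{\tau_D>T,\ \sup_{s\leq T}|W_s-x|\leq2\sqrt d\,H\}$. On $E$
the shifted path $W_s+(sH/T)e_d$, $s\leq T$, stays in $D$ and ends at a point where
$\phi\geq\e^{-CN}$. The Cameron--Martin formula yields
$$
\phi(x)\geq S_T\phi(x)\geq\e^{-CN}\,
\mE_x\Big[\exp\Big(-\frac{H}{2T}\,e_d\cdot(W_T-x)-\frac{H^2}{4T}\Big);E\Big]
\geq\e^{-C_0N}\mP_x(E).
$$
Adding the Gaussian tail of the supremum, we obtain
$\mP_x(\tau_D>T)\leq\e^{C_0N}\phi(x)+2d\,\e^{-N}$. For large $N$, the open set
$U=\{\psi>(C_0+1)N\}$ lies in $\{\rho<r_0/8\}$, and so
$\sup_{x\in U}\mP_x(\tau_U>T)\leq\e^{-N/2}$. The bottom of the spectrum of
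$-\Delta|_U$ is therefore at least $N/(2T)=N^{2/\beta}/2$. After renaming $N$, this
says that for all $N\geq N_0$,
\begin{equation}\label{FK}
\|w\|_2^2\preceq N^{-2/\beta}\|\nabla w\|_2^2,\qquad w\in H_0^1(\{\psi>N\}).
\end{equation}

Testing $-\Delta\phi\geq0$ with $f^2/\phi$ gives
$\|f\nabla\psi\|_2\leq2\|\nabla f\|_2$. Apply \eqref{FK} to
$w=f\cdot((\psi-N)^+\wedge1)$. It follows that
$\int_{\{\psi>N+1\}}f^2\preceq N^{-2/\beta}\|\nabla f\|_2^2$, whence
$$
\int_Df^2\psi\leq N_0+1+C\int_0^\infty
\big(1\wedge N^{-2/\beta}\|\nabla f\|_2^2\big)\dif N
\preceq1+\|\nabla f\|_2^\beta .
$$
Since $\|\nabla f\|_2^2\geq\lambda_1$, this proves \eqref{G}.
\end{proof}

\begin{lemma}\label{IUr}
Suppose that \eqref{G} holds with $0<\beta<\alpha-1$. Then $k=r^D$ satisfies
\eqref{IU} with $L(t)=Ct^{-\beta/(\alpha-\beta)}$.
\end{lemma}

\begin{proof}
Add \eqref{G} to the Euclidean logarithmic Sobolev inequality and use Young's
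inequality. For $f\in H^1_0(D)$ with $\|f\|_2=1$ and all $\eps>0$, this gives
$$
\int_Df^2\log(|f|/\phi)\leq\eps\big(\|\nabla f\|_2^2-\lambda_1\big)+M(\eps),
\qquad M(\eps):=C(\eps\wedge1)^{-\beta/(2-\beta)} .
$$
This is a family of logarithmic Sobolev inequalities for the symmetric Markov
semigroup $\e^{\lambda_1\sigma}\phi^{-1}S_\sigma\phi$ on $L^2(\phi^2\dif x)$. By
\cite[Corollary 2.2.8]{Da}, the $L^2\to L^\infty$ norm of this semigroup is at most
$\exp(\sigma^{-1}\int_0^\sigma M(\eps)\dif\eps)$. Apply it to $\phi_n/\phi$ with
$\sigma=(1+\lambda_n)^{\beta/2-1}$. We obtain
\begin{equation}\label{eig}
|\phi_n|\leq\exp(C\lambda_n^{\beta/2})\,\phi .
\end{equation}
Since $\lambda_n\succeq n^{2/d}$, the sum $\sum_n\exp(-\lambda_n^{\beta/2})$ is
finite. Hence
\begin{align*}
\frac{r^D(t,x,y)}{\phi(x)\phi(y)}
&\leq\sum_n\exp\big(2C\lambda_n^{\beta/2}-t\lambda_n^{\alpha/2}\big)\\
&\preceq\sup_{\lambda>0}\exp\big((2C+1)\lambda^{\beta/2}-t\lambda^{\alpha/2}\big)
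=\exp\big(C't^{-\beta/(\alpha-\beta)}\big).
\end{align*}
By \eqref{eig} and $\lambda_2>\lambda_1$, there is $\sigma_0\geq1$ such that the
kernel of $S_\sigma$ is at least $\frac12\e^{-\lambda_1\sigma}\phi(x)\phi(y)$ for
$\sigma\geq\sigma_0$. Now \eqref{sub} and \eqref{mu} give
$r^D(t,x,y)\succeq t\,\phi(x)\phi(y)$ for $t\leq1$.
\end{proof}

\subsection{Entropy inequality}
Let $u,v$ be positive bounded functions on $D$ such that $\xi:=\log(v/u)$ is
bounded. For an operator $\cB$ in $L^2(D)$ whose domain contains $u$ and $v$, set
$$
\cI_{\cB}(u,v):=\<\cB u,v\xi-v\>-\<\cB v,u\xi+u\>.
$$
This expression is linear in $\cB$. It is the derivative of $\int_Duv\log(v/u)$
when $u$ and $v$ have velocities $\cB u$ and $-\cB v$.

\begin{lemma}\label{alg}
Let $M$ be an integral operator with symmetric kernel $m\geq0$ and $M1\leq1$. Put
$$
\cX_M(u,v):=\int_D\!\int_Dm(z,z')
\Big(\sqrt{u(z)v(z')}-\sqrt{u(z')v(z)}\Big)^2\dif z\,\dif z' .
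$$
Then
\begin{align}
\cI_{M-I}(u,v)&\geq\max\big\{\cX_M(u,v),\ 2|\<u,Mv-v\>|\big\},\label{alg1}\\
2\<u,Mv\>&\leq2\<u,v\>+\cX_M(u,v).\label{alg2}
\end{align}
\end{lemma}

\begin{proof}
Write $a=u(z)v(z')$, $a'=u(z')v(z)$ and $\pi=uv$. Since $aa'=\pi(z)\pi(z')$,
$$
a+a'-\pi(z)-\pi(z')=(\sqrt a-\sqrt{a'})^2-\big(\sqrt{\pi(z)}-\sqrt{\pi(z')}\big)^2 .
$$
Integrating against $m$ gives $2\<u,Mv-v\>=\cX_M-\cY$, where
$$
\cY:=\iint m\big(\sqrt{\pi(z)}-\sqrt{\pi(z')}\big)^2+2\int(1-M1)\pi\geq0 .
$$
This proves \eqref{alg2}. Next, $\xi(z')-\xi(z)=\log(a/a')$, and
$(a-a')\log(a/a')\geq4(\sqrt a-\sqrt{a'})^2$. By symmetry of $m$,
$$
\<Mu,v\xi\>-\<Mv,u\xi\>=\frac12\iint m\,(a-a')\log(a/a')\geq2\cX_M .
$$
Thus $\cI_{M-I}\geq2\cX_M-(\cX_M-\cY)=\cX_M+\cY$, which implies \eqref{alg1}.
\end{proof}

Assume \eqref{IU}. For $0<s<t\leq1$ and $x,y\in D$, we use the notation
\begin{equation}\label{uv}
u_s:=k(s,x,\cdot),\quad v_s:=k(t-s,\cdot,y),\quad Z:=k(t,x,y),\quad
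\cI(s):=\cI_{\cA}(u_s,v_s).
\end{equation}
Note that $u_s,v_s\in{\rm Dom}(\cA)$ and $\<u_s,v_s\>=Z$. Moreover, by \eqref{IU},
\begin{equation}\label{xi}
\big|\log(v_s/u_s)-\log(\phi(y)/\phi(x))\big|\leq L(s)+L(t-s).
\end{equation}

\begin{lemma}\label{ent}
Assume \eqref{IU}. Then $\cI\geq0$ and
\begin{equation}\label{E}
\int_a^{t-a}\cI(s)\,\dif s\leq4L(a)Z,\qquad0<a\leq t/2 .
\end{equation}
Moreover, there is an absolute constant $C$ such that, for $t\leq1$ and $x,y\in D$,
\begin{equation}\label{Har}
k(t_1,x,y)\leq Ck(t_2,x,y)\quad\text{if }\ t_1,t_2\in[t/4,t]
\text{ and }|t_1-t_2|\leq t/L(t).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{alg1} with $M=Q_h$, divide by $h$ and let $h\to0$. The difference
quotients of $u_s$ and $v_s$ converge in $L^2(D)$, so
\begin{equation}\label{low}
\cI(s)\geq\limsup_{h\to0}h^{-1}\cX_{Q_h}(u_s,v_s),\qquad
\cI(s)\geq2|\<u_s,\cA v_s\>|=2|\partial_tk(t,x,y)| .
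\end{equation}
The formula $k(s,x,z)=\<k(\eps,x,\cdot),Q_{s-2\eps}k(\eps,z,\cdot)\>$ shows that
$\partial_sk(s,x,z)$ is bounded in $z$, locally uniformly in $s>0$. We may
therefore differentiate
$$
H(s):=\int_Du_sv_s\log(v_s/u_s)\,\dif z-Z\log(\phi(y)/\phi(x))
$$
under the integral, and $H'=\cI$. By \eqref{xi}, both $|H(a)|$ and $|H(t-a)|$ are
at most $2L(a)Z$. This proves \eqref{E}.

Take $a=t/4$ and use the second inequality in \eqref{low}. We get
$$
|\partial_t\log k(t,x,y)|\leq4L(t/4)/t\leq16L(t)/t .
$$
Integrating this bound between $t_1$ and $t_2$ gives \eqref{Har}.
\end{proof}

\subsection{Gradient estimates}
For $p^D$ we use two estimates. The first bounds the gradient term, at the price
of ignoring the killing. The second shows that the entropy pays this price.

\begin{lemma}\label{3P}
There is $C=C(d,\alpha)$ such that, for $0\leq s<t$ and $x,y\in D$,
$$
\int_s^t\!\!\int_Dp(r-s,x,z)\,|b(r,z)|\,|\nabla_zp^D(t-r,z,y)|\,\dif z\,\dif r
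\leq CK_b(t-s)\,p(t-s,x,y).
$$
\end{lemma}

\begin{proof}
We first recall the whole space estimate of \cite{BJ1,JS}. Put
$\ell_1=|x-z|+(r-s)^{1/\alpha}$ and $\ell_2=|z-y|+(t-r)^{1/\alpha}$. By \eqref{free},
$$
\frac{p(r-s,x,z)\,|\nabla_zp(t-r,z,y)|}{p(t-s,x,y)}
\preceq\frac{(r-s)\wedge(t-r)}{(\ell_1\wedge\ell_2)^{d+\alpha}\,\ell_2}
\leq\frac{r-s}{\ell_1^{d+\alpha+1}}+\frac{t-r}{\ell_2^{d+\alpha+1}} .
$$
Thus the assertion holds with $p$ in place of $p^D$, for all $x,y\in\mR^d$.

Since $|z-X_{\tau_D}|\geq\rho(z)$, we can differentiate \eqref{Hunt} in $z\in D$
under the expectation. Apply the whole space estimate with the terminal points
$(t,y)$ and $(t-\tau_D,X_{\tau_D})$. The integral in the lemma is then at most
$$
CK_b(t-s)\Big(p(t-s,x,y)+
\mE_y\big[p(t-s-\tau_D,x,X_{\tau_D});\,\tau_D<t-s\big]\Big).
$$
By \eqref{Hunt}, the expectation does not exceed $p(t-s,x,y)$.
\end{proof}

\begin{lemma}\label{pair}
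Let $k=p^D$. In the notation \eqref{uv}, for all $h>0$,
$$
\<u_s,P_hv_s\>\leq Z+C(d,\alpha)\,h\,\cI(s).
$$
\end{lemma}

\begin{proof}
Fix distinct $z,y\in D$. At time $h$, the expectation in \eqref{Hunt} is at most
$Ch\rho(z)^{-d-\alpha}\mP_y(\tau_D<h)=o(h)$. So
$\liminf_{h\to0}p^D(h,z,y)/h\succeq|z-y|^{-d-\alpha}$. By \eqref{low} and Fatou's
lemma,
$$
\cI(s)\succeq\int_D\!\int_D
\frac{\big(\sqrt{u_s(z)v_s(z')}-\sqrt{u_s(z')v_s(z)}\big)^2}{|z-z'|^{d+\alpha}}
\,\dif z\,\dif z' .
$$
By \eqref{free}, this gives $\cX_{P_h}(u_s,v_s)\preceq h\,\cI(s)$ for every $h>0$.
Now use \eqref{alg2}, with $M$ the restriction of $P_h$ to $D$.
\end{proof}

For $r^D$ we estimate the Fisher information
$$
\cF(u,v):=\int_Duv\,\big(|\nabla\log u|^2+|\nabla\log v|^2\big)\,\dif z .
$$

\begin{lemma}\label{Fisher}
Let $k=r^D$, and let $u,v\in{\rm Dom}(\Delta|_D)$ be comparable to $\phi_1$. Then
for all $h>0$,
$$
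\cF(Q_hu,Q_hv)\leq C(\alpha)\,h^{1-2/\alpha}\,\cI_{\cA}(u,v).
$$
\end{lemma}

\begin{proof}
For $0<a<\sigma$ let $U=S_au$, $V=S_{\sigma-a}v$ and $\Xi=\log(V/U)$. Both $U$ and
$V$ are comparable to $\phi_1$, so $\Xi$ is bounded. The maps
$(U,V)\mapsto U\Xi$ and $(U,V)\mapsto V\Xi$ are Lipschitz on each cone
$\{C^{-1}\leq V/U\leq C\}$ and vanish at its vertex. Hence $U\Xi,V\Xi\in H_0^1(D)$,
and integration by parts gives
$$
\frac{\dif}{\dif a}\int_DUV\Xi=\cI_{\Delta|_D}(U,V)
=\int_D\big(UV|\nabla\Xi|^2+2\nabla U\cdot\nabla V\big)=\cF(U,V).
$$
We integrate over $a\in(0,\sigma)$. With $\xi=\log(v/u)$, we obtain
\begin{align*}
\int_0^\sigma\cF(S_au,S_{\sigma-a}v)\,\dif a
&=\<S_\sigma u,v\xi\>-\<S_\sigma v,u\xi\>\\
&\quad-\int_Dv\,S_\sigma u\log\frac{S_\sigma u}{u}
-\int_Du\,S_\sigma v\log\frac{S_\sigma v}{v}
\ \leq\ \cI_{S_\sigma-I}(u,v),
\end{align*}
where the last step uses $A\log(A/B)\geq A-B$. Multiply by
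$c_\alpha\sigma^{-1-\alpha/2}$ and integrate in $\sigma$. By \eqref{sub},
\begin{equation}\label{F1}
c_\alpha\int_0^\infty\!\!\int_0^\infty
\frac{\cF(S_au,S_{a'}v)}{(a+a')^{1+\alpha/2}}\,\dif a\,\dif a'\leq\cI_{\cA}(u,v).
\end{equation}
By the Cauchy--Schwarz inequality,
$$
\frac{|\nabla Q_hv|^2}{Q_hv}\leq
\int_0^\infty\frac{|\nabla S_{a'}v|^2}{S_{a'}v}\,\mu(h,a')\,\dif a',
$$
and likewise for $u$. Consequently
$$
\cF(Q_hu,Q_hv)\leq\int_0^\infty\!\!\int_0^\infty
\cF(S_au,S_{a'}v)\,\mu(h,a)\mu(h,a')\,\dif a\,\dif a' .
$$
Finally, \eqref{mu} gives
$\mu(h,a)\mu(h,a')\preceq h^{1-2/\alpha}(a+a')^{-1-\alpha/2}$, and the lemma
follows from \eqref{F1}.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

The main step is to find a non-decreasing function $\omega$ with $\omega(0+)=0$
such that, for $0<t-s\leq1/2$ and $x,y\in D$,
\begin{equation}\label{small}
\int_s^t\!\!\int_Dk(r-s,x,z)\,|b(r,z)|\,|\nabla_zk(t-r,z,y)|\,\dif z\,\dif r
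\leq\omega(t-s)\,k(t-s,x,y).
\end{equation}
By translation in time we may take the initial time to be $0$. In the notation
\eqref{uv}, we then have to show that
$$
\int_0^tg(s)\,\dif s\leq\omega(t)Z,\qquad\text{where }\
g(s):=\int_Du_s\,|b(s,\cdot)|\,|\nabla v_s|\,\dif z .
$$

\begin{lemma}\label{sA}
In the setting of Theorem \ref{A}, \eqref{small} holds with
$\omega(t)=C\int_0^{\sqrt t}K_b(a)\,\dif a/a$. Here $C$ depends only on $d,\alpha$
and the diameter and inradius of $D$.
\end{lemma}

\begin{proof}
Write $K=K_b$, take $L$ from Lemma \ref{IUp}, and put
$$
h(s):=\tfrac14\min\{s,\ t-s,\ t/L(t)\}.
$$
For $0<s_1<r<s_2<t$ we have $u_r\leq P_{r-s_1}u_{s_1}$ and $v_r=Q_{s_2-r}v_{s_2}$.
Thus \eqref{gCK} and Lemma \ref{3P} give
$$
\int_{s_1}^{s_2}g(r)\,\dif r\preceq K(s_2-s_1)\,\<u_{s_1},P_{s_2-s_1}v_{s_2}\>.
$$
Let $J_s=[s,s+h(s)]$ if $s\leq t/2$, and $J_s=[s-h(s),s]$ if $s>t/2$. By
\eqref{Har}, $v_{s+h(s)}\preceq v_s$ in the first case and $u_{s-h(s)}\preceq u_s$
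in the second. In both cases Lemma \ref{pair} yields
\begin{equation}\label{loc}
\frac1{h(s)}\int_{J_s}g(r)\,\dif r\preceq K(h(s))\Big(\frac{Z}{h(s)}+\cI(s)\Big).
\end{equation}
If $r\leq t/2$ and $r-h(r)/2\leq s\leq r$, then $h(r)/2\leq h(s)\leq h(r)$, and so
$r\in J_s$. Together with the symmetric statement for $r>t/2$, this shows that
$\int_0^t1_{J_s}(r)\,\dif s/h(s)\geq1/2$ for all $r\in(0,t)$. Integrating
\eqref{loc} in $s$, we get
\begin{equation}\label{two}
\int_0^tg(r)\,\dif r\preceq Z\int_0^t\frac{K(h(s))}{h(s)}\,\dif s
+\int_0^tK(h(s))\,\cI(s)\,\dif s .
\end{equation}

Put $\Theta:=K(t)L(t)+\int_0^tK(a)\,\dif a/a$. By the definition of $h$, the first
term on the right of \eqref{two} is at most $C\Theta Z$. For the second, let
$a_j=2^{-j}t$. If $a_{j+1}\leq s\wedge(t-s)\leq a_j$, then
$$
K(h(s))\leq K(a_j)=\sum_{i\geq j}\big(K(a_i)-K(a_{i+1})\big).
$$
By \eqref{E} and summation by parts,
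\begin{align*}
\int_0^tK(h(s))\,\cI(s)\,\dif s
&\leq\sum_{i\geq1}\big(K(a_i)-K(a_{i+1})\big)
\int_{a_{i+1}}^{t-a_{i+1}}\cI(s)\,\dif s\\
&\leq4Z\Big(K(a_1)L(a_2)+\sum_{i\geq2}K(a_i)\big(L(a_{i+1})-L(a_i)\big)\Big)
\preceq\Theta Z .
\end{align*}
The last step holds because $L(a_{i+1})-L(a_i)$ is constant. Finally,
$K(t)\log(1/t)\leq2\int_t^{\sqrt t}K(a)\,\dif a/a$. Hence
$\Theta\preceq\int_0^{\sqrt t}K(a)\,\dif a/a$ for $t\leq1/2$.
\end{proof}

\begin{lemma}\label{sB}
In the setting of Theorem \ref{B}, \eqref{small} holds with
$\omega(t)=C\|b\|_{L^qL^p}\,t^\eta$ for some $\eta>0$.
\end{lemma}

\begin{proof}
Put $\kappa=1+d/p$. Let $\beta=1-\gamma$ if $\gamma<1$, and let $\beta>0$ be
sufficiently small if $\gamma=1$. By \eqref{pq},
$$
\eta:=1-\frac1q-\frac{\kappa}{\alpha-\beta}>0 .
$$
In particular $\beta<\alpha-1$, $p>d$ and $1/q+\kappa/2<1$. By Lemmas \ref{form}
and \ref{IUr}, \eqref{IU} holds with $(L(a)/a)^{1/\alpha}=Ca^{-1/(\alpha-\beta)}$.

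Write $\cF(s)=\cF(u_s,v_s)$. Let $0<a\leq t/4$ and $h=a/(2L(a))$. For
$a\leq s\leq t-a$ we have $u_s=Q_hu_{s-h}$ and $v_s=Q_hv_{s+h}$. The pair
$(u_{s-h},v_{s+h})$ is the pair \eqref{uv} for the total time $t-2h$, taken at
time $s-h$. It satisfies the assumptions of Lemma \ref{Fisher}, by \eqref{IU} and
the spectral theorem. Since $2h\leq t/L(t)$, Lemma \ref{Fisher}, \eqref{E} and
\eqref{Har} give
\begin{equation}\label{F2}
\int_a^{t-a}\cF(s)\,\dif s\preceq h^{1-2/\alpha}L(a/2)\,k(t-2h,x,y)
\preceq a\,(L(a)/a)^{2/\alpha}Z\preceq a^{1-\frac2{\alpha-\beta}}Z .
\end{equation}

As $u_s$ and $v_s$ are comparable, $w=\sqrt{u_sv_s}$ belongs to $H_0^1(D)$. It
satisfies $\|w\|_2^2=Z$ and $\|\nabla w\|_2^2\leq\cF(s)$. The H\"older and
Gagliardo--Nirenberg inequalities give
$$
g(s)\leq\|b(s,\cdot)\|_p\,\|w\|_{2p/(p-2)}\,\cF(s)^{1/2}
\preceq\|b(s,\cdot)\|_p\,Z\,\big(\cF(s)/Z\big)^{\kappa/2}.
$$
The set $E_a=\{s:a\leq s\wedge(t-s)\leq2a\}$ has measure $2a$. By H\"older's
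inequality in time and \eqref{F2},
$$
\int_{E_a}g(s)\,\dif s\preceq\|b\|_{L^qL^p}\,Z\,a^{1-\frac1q-\frac\kappa2}
\Big(a^{1-\frac2{\alpha-\beta}}\Big)^{\kappa/2}=\|b\|_{L^qL^p}\,Z\,a^\eta .
$$
Summing over $a=2^{-j}t$, $j\geq2$, completes the proof.
\end{proof}

The passage from \eqref{small} to the perturbed kernel follows \cite{BJ1,SXX}.

\begin{lemma}\label{series}
Assume \eqref{small}, and choose $\delta_0\leq1/2$ with $\omega(\delta_0)\leq1/3$.
Then \eqref{Du} has a unique solution for which $|k^b|/k$ is bounded on every set
$\{0<t-s\leq T\}$. It satisfies the Chapman--Kolmogorov equation, and
$$
|k^b/k-1|\leq\tfrac32\,\omega(t-s)\ \text{ if }t-s\leq\delta_0,\qquad
2^{-N}\leq k^b/k\leq2^N\ \text{ if }t-s\leq N\delta_0,\ N=1,2,\dots
$$
\end{lemma}

\begin{proof}
For $t-s\leq\delta_0$ put $k_0(s,x;t,y)=k(t-s,x,y)$ and
$$
k_n(s,x;t,y):=\int_s^t\!\!\int_D
k_{n-1}(s,x;r,z)\,b(r,z)\cdot\nabla_zk(t-r,z,y)\,\dif z\,\dif r .
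$$
By \eqref{small} and induction, $|k_n|\leq\omega(t-s)^nk_0$. So $k^b:=\sum_nk_n$
solves \eqref{Du} and satisfies the first bound. For $s<r<t$ we have
$$
k_n(s,x;t,y)=\sum_{j=0}^n\int_Dk_j(s,x;r,z)\,k_{n-j}(r,z;t,y)\,\dif z .
$$
Indeed, split the time integral defining $k_n$ at $r$. By \eqref{gCK} the first
part is the term $j=n$, and by induction the second part is the sum of the other
terms. Summing over $n$ gives the Chapman--Kolmogorov equation for
$t-s\leq\delta_0$. We use it to extend $k^b$ consistently to all $s<t$, and the
second bound follows.

If $[r_1,r_2]\subset[s,t]$ has length at most $\delta_0$, then \eqref{small},
\eqref{gCK} and the semigroup property give
\begin{equation}\label{piece}
\int_{r_1}^{r_2}\!\!\int_Dk(r-s,x,z)\,|b(r,z)|\,|\nabla_zk(t-r,z,y)|
\,\dif z\,\dif r\leq\tfrac13\,k(t-s,x,y).
\end{equation}
Hence the integral in \eqref{Du} always converges absolutely. Composing the
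equations on $[s,r]$ and $[r,t]$ and using \eqref{gCK}, we obtain \eqref{Du} on
$[s,t]$. So \eqref{Du} holds for all times.

The difference of two solutions solves the homogeneous equation. Iterating
\eqref{piece} shows that it vanishes for $t\leq s+\delta_0$, then for
$t\leq s+2\delta_0$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine Lemmas \ref{sB} and \ref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Existence, uniqueness and (i)--(iii) follow from Lemmas \ref{sA} and \ref{series}.

\smallskip\noindent(iv) By \cite{BJ1,JS}, the density of $X^b$ is comparable to $p$
on bounded time intervals and is a fundamental solution. Thus the c\`adl\`ag
process $X^b$ solves the martingale problem for
$\partial_r+\Delta^{\alpha/2}+b\cdot\nabla$ on smooth compactly supported
functions. The compensators are continuous, so $X^b$ is quasi-left continuous; see
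the proof of \cite[Theorem 4.3.12]{EK}.

Start $X^b$ from $x\in D$ at time $s$, and fix $t>s$ and $f\in C_c^\infty(D)$.
Choose smooth open sets $D_n\Subset D_{n+1}$ which exhaust $D$ and contain $x$ and
the support of $f$. Let $w_n(r,\cdot)$ be the result of applying to $f$, for the
time $t-r$, the semigroup of $X$ killed outside $D_n$. This function is continuous
on $[s,t]\times\mR^d$, vanishes outside $D_n$, and solves
$\partial_rw_n+\Delta^{\alpha/2}w_n=0$ in $D_n$. By \eqref{Hunt}, $\nabla w_n$ is
continuous on $[s,t]\times D_n$.

Apply the martingale problem to spatial mollifications of $w_n$, stopped on leaving
an open set $U\Subset D_n$. Remove the mollification, and then let $U\uparrow D_n$.
Lemma \ref{3P}, applied in $D_n$, provides the domination. We obtain
\begin{equation}\label{mart}
\mE\big[f(X_t^b);t<\tau_{D_n}\big]
=w_n(s,x)+\mE\int_s^{t\wedge\tau_{D_n}}(b\cdot\nabla w_n)(r,X_r^b)\,\dif r .
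\end{equation}

Now let $n\to\infty$. For both $X$ and $X^b$, quasi-left continuity gives
$\tau_{D_n}\uparrow\tau_D$ and convergence of the exit positions. By \eqref{Hunt},
$w_n$ and $\nabla w_n$ converge to $Q_{t-r}f$ and $\nabla Q_{t-r}f$, boundedly on
each $[s,t]\times D_m$. Put $b_m=b\,1_{[s,t]\times(D\setminus D_m)}$. By Lemma
\ref{3P}, the part of the last term in \eqref{mart} where $X_r^b\notin D_m$ is at
most $C\|f\|_\infty K_{b_m}(t-s)$, uniformly in $n$. For every $\delta>0$,
$$
K_{b_m}(t-s)\leq K_b(\delta)+C_\delta\|b_m\|_{L^1}.
$$
Since $K_b(\delta)$ is finite for small $\delta$ and $D$ is bounded, $b$ is
integrable on $[s,t]\times D$. Hence $K_{b_m}(t-s)\to0$ as $m\to\infty$, and we may
pass to the limit in \eqref{mart}.

It follows that the density of the killed process satisfies \eqref{Du} for each $t$
and almost every $y$. Its difference from $p^{D,b}$ solves the homogeneous equation
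and is bounded by $Cp(t-s,x,y)$. Iterating Lemma \ref{3P} on successive short time
intervals shows that this difference vanishes.

\smallskip\noindent(v) The density of $X^b$ at time $1$ is at least $cp(1,x,y)$, so
$\sup_{x\in D}\mP_x(\tau_D>1)<1$. By (iv) and the Markov property,
$\int_Dp^{D,b}(0,x;t,y)\,\dif y\preceq\e^{-ct}$. Using (iii), (i) and Lemma
\ref{IUp} on the first and last unit time intervals, we get
$$
p^{D,b}(0,x;t,y)\preceq\e^{-ct}\phi(x)\phi(y),\qquad t>2.
$$
The same holds for $b=0$. By Lemma \ref{IUp},
$\phi(x)\phi(y)\preceq\int_0^2p^D(t,x,y)\,\dif t$. In view of (i), both Green
functions are comparable to this integral.
\end{proof}

\section{Proof of Theorem \ref{C}}

Both examples rest on one mechanism. A bridge confined for time $t$ to a set of
width $\eps$ feels a drift of size $m$ through the quantity $mt/\eps$.

\begin{lemma}\label{fail}
For all large $n$, let $U_n\subset D$ be open, let $0\leq f_n\in C_c^\infty(D)$ with
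$\|f_n\|_2=1$, and let $\eps_n,t_n,m_n>0$ satisfy $\sum_nt_n<\infty$ and
$m_nt_n/\eps_n\to\infty$. Suppose that, for $0<s<t_n$ and uniformly in $n$,
\begin{align}
\|1_{D\setminus U_n}Q_sf_n\|_2^2&\leq\tfrac12\<f_n,Q_{t_n}f_n\>,\label{a}\\
\int_{U_n}Q_sf_n\,Q_{t_n-s}f_n
&\preceq\eps_n\int_{U_n}\big|\nabla(Q_sf_n\,Q_{t_n-s}f_n)\big|.\label{b}
\end{align}
Then there are disjoint intervals $I_n$ of length $t_n$ and a drift with
$|b|\leq\sum_nm_n1_{I_n\times U_n}$ for which comparability fails.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{L1}
\sup_{y\in D}\int_0^1\|\nabla k(r,\cdot,y)\|_{L^1(D)}\,\dif r<\infty .
\end{equation}
For $p^D$ this follows from \eqref{Hunt}, since
$\|\nabla p(r,\cdot,y)\|_1\preceq r^{-1/\alpha}$. For $r^D$, Hunt's formula for $W$
bounds the $L^1$ norm of the gradient of the kernel of $S_\sigma$ by
$C\sigma^{-1/2}+C\mE_y[(\sigma-\tau_D)^{-1/2};\tau_D<\sigma]$. By \eqref{mu},
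$$
\int_0^1\mu(r,\sigma)\,\dif r\preceq
\nu(\sigma):=\sigma^{\alpha/2-1}\wedge\sigma^{-1-\alpha/2}.
$$
The function $\nu$ is decreasing and
$\int_0^\infty\sigma^{-1/2}\nu(\sigma)\,\dif\sigma<\infty$, so \eqref{L1} follows.

Choose disjoint intervals $I_n=(s_n,s_n+t_n)\subset(0,\infty)$. For a given $n$ write
$u_s=Q_sf_n$ and $v_s=Q_{t_n-s}f_n$, and set
$$
b(s_n+s,\cdot):=m_n1_{U_n}\nabla v_s/|\nabla v_s|,\qquad0<s<t_n,
$$
with $0/0=0$. At all other times let $b=0$. Suppose that a solution of \eqref{Du}
satisfies $C_1^{-1}k\leq k^b\leq C_1k$ for $t-s\leq\delta$, and let
$t_n\leq\delta\wedge1$. Integrate \eqref{Du} on $I_n$ against $f_n(x)f_n(y)$.
Fubini's theorem applies by \eqref{L1}. Since $b\cdot\nabla v_s\geq0$, we get
$$
C_1^2\<f_n,Q_{t_n}f_n\>\geq m_n\int_0^{t_n}\!\!\int_{U_n}u_s|\nabla v_s|
\geq\frac{m_n}2\int_0^{t_n}\!\!\int_{U_n}|\nabla(u_sv_s)| .
$$
The second inequality uses the substitution $s\mapsto t_n-s$, which exchanges $u$
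and $v$. By \eqref{a} and the Cauchy--Schwarz inequality,
$\int_{U_n}u_sv_s\geq\frac12\<f_n,Q_{t_n}f_n\>$. Together with \eqref{b}, this gives
$m_nt_n/\eps_n\preceq C_1^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In both parts $f_n$ will be a rescaled copy of a fixed non-negative bump function,
supported in a ball of radius $\eps_n/4$, with $\|f_n\|_2=1$. Jensen's inequality
in the spectral or Fourier variable gives
$\<f_n,-\cA f_n\>\leq\|\nabla f_n\|_2^\alpha\leq C_0\eps_n^{-\alpha}$. Applying it
once more, we get
\begin{equation}\label{Jen}
\<f_n,Q_tf_n\>\geq\exp(-C_0t\eps_n^{-\alpha}).
\end{equation}

\smallskip\noindent(i) Let $\eps_n=\exp(-2^n)$, $U_n=B(2^{-n}e_1,\eps_n)$ and
$D=\bigcup_{n\geq n_0}U_n$, with $n_0$ large. Center $f_n$ at $2^{-n}e_1$, and put
$$
t_n=C_0^{-1}2^n\eps_n^\alpha,\qquad m_n=2^{-\theta n}\eps_n^{1-\alpha}.
$$
Then $m_nt_n/\eps_n=C_0^{-1}2^{(1-\theta)n}\to\infty$, and
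$\<f_n,Q_{t_n}f_n\>\geq\eps_n$ by \eqref{Jen}. The rest of $D$ is at distance at
least $2^{-n-2}$ from $U_n$. So, by $p^D\leq p$ and Young's inequality,
$$
\|1_{D\setminus U_n}Q_sf_n\|_2\leq\int_{|z|\geq2^{-n-2}}p(s,0,z)\,\dif z
\leq Ct_n2^{\alpha n}\leq\eps_n ,\qquad s\leq t_n .
$$
This proves \eqref{a}. The function $Q_sf_n$ tends to zero at $\partial U_n$, where
$D$ satisfies the exterior cone condition. Integrating along lines gives \eqref{b}.

The drift of Lemma \ref{fail} satisfies
$$
K_b(\delta)\preceq\sum_nm_n\big(\eps_n\wedge\delta^{1/\alpha}\big)^{\alpha-1}
=\sum_n2^{-\theta n}\big(1\wedge\delta^{1/\alpha}/\eps_n\big)^{\alpha-1}.
$$
The terms with $\eps_n\geq\delta^{1/(2\alpha)}$ contribute
$O(\delta^{(\alpha-1)/(2\alpha)})$. For the others $2^n\succeq|\log\delta|$, so they
contribute $O(|\log\delta|^{-\theta})$.

\smallskip\noindent(ii) Consider the $C^{0,\gamma}$ domain
$$
D=\{(x_1,x')\in\mR\times\mR^{d-1}:\ 0<x_1<1,\ |x'|<x_1^{1/\gamma}\}.
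$$
Let $\ell_n=2^{-n}$, $\eps_n=\ell_n^{1/\gamma}$ and $U_n=D\cap\{x_1<3\ell_n\}$. Center
$f_n$ at $(\ell_n,0)$. For large $n$ its support lies in $D\cap\{x_1<2\ell_n\}$. The
cross-sections of $U_n$ have diameter at most $C\eps_n$. Poincar\'e's inequality on
these sections gives
\begin{equation}\label{Poin}
\|w\|_{L^j(U_n)}\preceq\eps_n\|\nabla w\|_{L^j(U_n)},
\qquad w\in W_0^{1,j}(D),\quad j=1,2 .
\end{equation}
A product of two functions in $H_0^1(D)$ lies in $W^{1,1}_0(D)$, so \eqref{b} holds.

To prove \eqref{a} we use an exponential weight, as in \cite{Da}. Let
$$
\chi(x)=c_1\eps_n^{-1}\big((x_1-2\ell_n)^+\wedge\ell_n\big),\qquad
w=\e^\chi S_\sigma f_n .
$$
If $c_1$ is small, then \eqref{Poin} gives
$$
\frac12\frac{\dif}{\dif\sigma}\|w\|_2^2=-\|\nabla w\|_2^2+\|w\nabla\chi\|_2^2\leq0 .
$$
Thus $\|1_{D\setminus U_n}S_\sigma f_n\|_2\leq\e^{-c_1\ell_n/\eps_n}$ for all $\sigma$.
By \eqref{sub}, the same bound holds with $Q_s$ in place of $S_\sigma$. Choose
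$$
t_n=c_1C_0^{-1}\ell_n\eps_n^{\alpha-1}=c_1C_0^{-1}\eps_n^{\alpha+\gamma-1},
\qquad m_n=n^{-2}t_n^{-1/q}.
$$
By \eqref{Jen}, $\<f_n,Q_{t_n}f_n\>\geq\e^{-c_1\ell_n/\eps_n}$. Since
$\ell_n/\eps_n\to\infty$, \eqref{a} holds for large $n$. Moreover,
$$
m_nt_n/\eps_n\asymp n^{-2}\,\eps_n^{(\alpha+\gamma-1)(1-1/q)-1}\longrightarrow\infty,
$$
because the exponent of $\eps_n$ is negative by assumption. Lemma \ref{fail} now
applies, and its drift satisfies $\|b\|_{L^qL^\infty}\leq\sum_nn^{-2}<\infty$.
\end{proof}

\end{document}
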